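\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathrsfs,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathbb S^{N-1}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\DiffQ}{\operatorname{Diff}^{3,\alpha}_Q(\SN)}
\newcommand{\Dbar}{\overline{D_0}}

\begin{document}

\title[A short proof of generic nondegeneracy of CMC radial graphs]{A short proof of the generic nondegeneracy\\ of constant mean curvature radial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Radial graphs, constant mean curvature, generic domains, Hadamard formula}

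\begin{abstract}
Iacopetti and Pacella proved that, for a generic domain $D\subset\SN$ among those for which $N-1$ is not a Neumann eigenvalue, all radial graphs over $D$ which have a given constant mean curvature and are orthogonal to the cone over $D$ are nondegenerate. We give a short, self-contained proof. Transversality follows from the symmetry of the second variation, Hadamard's formula, a computation at one extremum point on $\partial D$, and unique continuation. Genericity then follows from the finite-dimensional Sard theorem. The same argument shows that the spectral restriction can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge3$, $H>0$ and a regular proper domain $D$ of the unit sphere $\SN$, whose round metric we call $g_0$. The radial graph $\{e^{\varphi(p)}p;\ p\in D\}$ has constant mean curvature (CMC) equal to $H$, and is orthogonal to the boundary of the cone over $D$, exactly when
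\begin{equation}\label{eq:CMC}
\begin{cases}
-\divg\left(\dfrac{\nabla\varphi}{\sqrt{1+|\nabla\varphi|^2}}\right)+\dfrac{N-1}{\sqrt{1+|\nabla\varphi|^2}}-(N-1)He^\varphi=0&\text{in }D,\\[1.2ex]
\partial_\nu\varphi=0&\text{on }\partial D.
\end{cases}
\end{equation}
A solution $\varphi\in C^{2,\alpha}(\overline D)$ is \emph{nondegenerate} if the linearization of \eqref{eq:CMC} at $\varphi$, boundary condition included, has trivial kernel in $C^{2,\alpha}(\overline D)$.

The constant $-\log H$ always solves \eqref{eq:CMC}, and it is degenerate precisely when $N-1$ is a Neumann eigenvalue of $-\Delta_{g_0}$ on $D$. For convex $D$ there is no other solution \cite{ChoePark,PacellaTralli}, whereas suitable nonconvex cones contain other CMC hypersurfaces orthogonal to their boundary \cite{IPW}. The solutions for a generic $D$ were studied by Iacopetti and Pacella \cite{IP} in the following setting.

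Let $\alpha\in(0,1)$, let $Q$ be a proper open subset of $\SN$, and let $D_0\Subset Q$ be a domain of class $C^{3,\alpha}$. Denote by $\DiffQ$ the set of $C^{3,\alpha}$ diffeomorphisms of $\SN$ which fix every point outside $Q$. We give it the topology of $C^{3,\alpha}(\SN,\R^N)$, which is the one underlying the manifold structure used in \cite{IP}. Put $D_h:=h(D_0)$ and
\begin{align*}
\mathscr A&:=\{h\in\DiffQ;\ N-1\text{ is not a Neumann eigenvalue of $-\Delta_{g_0}$ on }D_h\},\\
\mathscr G&:=\{h\in\mathscr A;\ \text{every solution of \eqref{eq:CMC} in $D_h$ is nondegenerate}\}.
\end{align*}
A set is \emph{residual} if it contains a countable intersection of open dense sets. Our aim is a short proof of \cite[Theorem 1.1]{IP}, which reads as follows.

\begin{theorem}\label{thm:main}
The set $\mathscr G$ is residual in $\mathscr A$. If $h\in\mathscr G$ and $R>0$, then the solutions $\varphi$ of \eqref{eq:CMC} in $D_h$ with $\|\varphi\|_{C^{2,\alpha}(\overline{D_h})}\le R$ are finite in number.
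\end{theorem}

The statement in \cite{IP} also assumes that $\mathrm{id}\in\mathscr A$, which we shall not need. Whether the restriction to $\mathscr A$ is necessary is left open there. It is of course necessary for the nondegeneracy of the constant solution, but it can be omitted from the generic statement.

\begin{theorem}\label{thm:all}
The set $\mathscr A$ is open and dense in $\DiffQ$. Hence $\mathscr G$ is residual in $\DiffQ$.
\end{theorem}

The use of transversality for generic properties of elliptic problems goes back to Smale \cite{Smale}, Quinn \cite{Quinn}, Uhlenbeck \cite{Uhlenbeck} and Saut and Temam \cite{SautTemam}. Henry \cite{Henry} developed it systematically for perturbations of the domain. Generic results for Neumann eigenvalues, to which the density of $\mathscr A$ is closely related, can be found in \cite{Henry,MarrocosPereira}.

From \cite{IP} we keep the general plan: pull the problem back to $D_0$, show that a failure of transversality produces an additional boundary identity, and exclude that identity by unique continuation. No result of \cite{IP} is used. The proof becomes shorter for three reasons.
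\begin{enumerate}
\item After multiplication by $e^{(N-1)\varphi}$, problem \eqref{eq:CMC} is the Euler--Lagrange equation of a combination of area and volume, a well-known fact (see \cite{RitoreRosales,IPW}). Its linearization is therefore symmetric, and the boundary identity follows from Hadamard's classical formula for an integral over a moving domain. Thus we need no adjoint problem, no Sobolev regularity theory and no explicit derivative of the operator with respect to the domain. Lemmas \ref{lem:range}, \ref{lem:hadamard} and \ref{lem:identity} replace Sections 4 and 5 and most of Section 7 of \cite{IP}.
\item The boundary identity is exploited by looking at one extremum point of one explicit function (Proposition \ref{prop:transv}). This replaces the case analysis along gradient flows in \cite{IP}.
\item Following the standard idea behind \cite{Smale}, we perturb the domain only within finite-dimensional families. Neither a Banach manifold of diffeomorphisms nor an abstract transversality theorem is then required.
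\end{enumerate}
Besides the implicit function theorem and Sard's theorem, we rely on two classical facts about linear elliptic equations, stated as Theorems \ref{thm:schauder} and \ref{thm:ucp}.

Section 2 sets up the problem on the fixed domain and proves compactness. Section 3 deals with the derivatives of the resulting map, and Section 4 with transversality. Theorems \ref{thm:main} and \ref{thm:all} are proved in Sections 5 and 6.

\subsection*{Notation and conventions}
\begin{itemize}
\item We write $n:=N-1$. Domains are connected, and repeated indices are summed.
\item The symbols $\nabla$, $\divg$, $\Delta$, $\langle\cdot,\cdot\rangle$, $|\cdot|$, the outer unit normal $\nu$ and the measures $d\mu$, $d\sigma$ refer to the metric in use, which appears as a subscript when needed.
\item A stereographic projection from a point outside $Q$ identifies $D_0$ with a bounded $C^{3,\alpha}$ domain of $\R^n$. Partial derivatives in this chart are written $\partial_i$, $\partial_{ij}$, and $\partial f:=(\partial_1f,\dots,\partial_nf)$.
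\end{itemize}

\section{Functional setting and preliminary results}

We work in the spaces
$$
X:=C^{2,\alpha}(\Dbar),\qquad Z:=C^{0,\alpha}(\Dbar)\times C^{1,\alpha}(\partial D_0).
$$
The first of our two linear tools is a special case of \cite[Theorem 6.31]{GT}.

\begin{theorem}\label{thm:schauder}
Let $(a^{ij})\in C^{0,\alpha}(\Dbar)$ be symmetric and positive definite on $\Dbar$, and let $\beta\in C^{1,\alpha}(\partial D_0,\R^n)$ point strictly out of $D_0$. Then $Av:=(-a^{ij}\partial_{ij}v,\ \beta^i\partial_iv+v)$ defines an isomorphism $A:X\to Z$.
\end{theorem}

The second is unique continuation; see \cite{AKS} and \cite[Theorem 17.2.6]{Hormander}.

\begin{theorem}\label{thm:ucp}
Let $(a^{ij})$ be Lipschitz, symmetric and positive definite in a domain $\Omega\subset\R^n$, and let $f\in H^2_{\mathrm{loc}}(\Omega)$ satisfy
\begin{equation}\label{eq:ineq}
|a^{ij}\partial_{ij}f|\le C(|f|+|\partial f|)
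\end{equation}
almost everywhere. If $f$ vanishes on a nonempty open set, then $f\equiv0$.
\end{theorem}

Let $\M$ be the set of $C^{2,\alpha}$ Riemannian metrics on $\Dbar$, an open subset of a Banach space. We use Theorem \ref{thm:ucp} in the following familiar form.

\begin{lemma}\label{lem:cauchy}
Let $g\in\M$, let $(a^{ij})\in C^1(\Dbar)$ be symmetric and positive definite on $\Dbar$, and let $f\in C^2(\Dbar)$ satisfy \eqref{eq:ineq}. If $f=\partial_{\nu_g}f=0$ on a nonempty open subset $\Gamma$ of $\partial D_0$, then $f\equiv0$.
\end{lemma}

\begin{proof}
Take a ball $U$ centered on $\Gamma$, so small that $U\cap\partial D_0\subset\Gamma$ and that a Lipschitz extension of $(a^{ij})$ is positive definite in $U$. Since $f$ and $\partial f$ vanish on $\Gamma$, the extension of $f$ by zero belongs to $C^{1,1}_{\mathrm{loc}}(D_0\cup U)$. It satisfies \eqref{eq:ineq} almost everywhere and vanishes on $U\setminus\Dbar$, so Theorem \ref{thm:ucp} applies.
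\end{proof}

For $(u,g)\in X\times\M$ put $W:=\sqrt{1+|\nabla_gu|_g^2}$, and define $F:X\times\M\to Z$ by
$$
F(u,g):=\left(-\divg_g\Big(\frac{\nabla_gu}{W}\Big)+\frac nW-ne^u,\ \ \partial_{\nu_g}u\right).
$$
In coordinates,
\begin{equation}\label{eq:coord}
F(u,g)=\bigl(-a^{ij}\partial_{ij}u+b,\ \beta^i\partial_iu\bigr),
\end{equation}
where $\beta=\nu_g$ and, with $u^i:=g^{ij}\partial_ju$ and $\Gamma_{ij}^k$ the Christoffel symbols of $g$,
$$
a^{ij}=\frac1W\Big(g^{ij}-\frac{u^iu^j}{W^2}\Big),\qquad b=a^{ij}\Gamma^k_{ij}\partial_ku+\frac nW-ne^u .
$$
The matrix $(a^{ij})$ is positive definite because $|\nabla u|<W$. Moreover, $a^{ij}$ and $b$ are smooth functions of $(u,\partial u,g,\partial g)$, and $\beta$ is a smooth function of $g$ and of the Euclidean normal to $\partial D_0$. Composition with a smooth function is a $C^1$ operation on H\"older spaces, so $F$ is of class $C^1$.

For $h\in\DiffQ$ let $g_h:=h^*g_0\in\M$. Its components are the Euclidean products $\partial_ih\cdot\partial_jh$, so $h\mapsto g_h$ is continuous. As $h:(D_0,g_h)\to(D_h,g_0)$ is an isometry, the substitution
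\begin{equation}\label{eq:subst}
u=\varphi\circ h+\log H
\end{equation}
is a bijection between the solutions of \eqref{eq:CMC} in $D_h$ and the zeros of $F(\cdot,g_h)$. The solution $\varphi$ is nondegenerate if and only if $D_uF(u,g_h)$ is injective, and in that case we also call $u$ nondegenerate. The constant solution corresponds to $u=0$, where
\begin{equation}\label{eq:atzero}
D_uF(0,g)v=(-\Delta_gv-nv,\ \partial_{\nu_g}v).
\end{equation}
Thus $h\in\mathscr A$ if and only if $0$ is a nondegenerate zero of $F(\cdot,g_h)$.

\begin{lemma}\label{lem:compact}
If $F(u_k,g_k)=0$, $g_k\to g$ in $\M$ and $(u_k)$ is bounded in $X$, then a subsequence of $(u_k)$ converges in $X$ to a zero of $F(\cdot,g)$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem we may assume that $(u_k)$ converges in $C^2(\Dbar)$. Then the coefficients $a^{ij}_k$, $b_k$ in \eqref{eq:coord} converge in $C^1(\Dbar)$, hence in $C^{0,\alpha}(\Dbar)$, and $\beta_k$ converges in $C^{1,\alpha}(\partial D_0)$. The corresponding operators $A_k$ of Theorem \ref{thm:schauder} therefore converge in norm to an isomorphism. The equation reads $u_k=A_k^{-1}(-b_k,u_k|_{\partial D_0})$, and its right-hand side converges in $X$. The limit is a zero of $F(\cdot,g)$ by continuity.
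\end{proof}

\begin{remark}
A solution $u$ which is only assumed to be in $C^2(\Dbar)$ belongs to $X$. Indeed, its coefficients $a^{ij}$, $b$ are of class $C^1$, and $u$ agrees with $A^{-1}(-b,u|_{\partial D_0})$ by the maximum principle.
\end{remark}

\section{Derivatives of $F$ and Fredholm property}

Differentiating \eqref{eq:coord}, we find
\begin{equation}\label{eq:lin}
D_uF(u,g)v=\bigl(-a^{ij}\partial_{ij}v+c^i\partial_iv+cv,\ \beta^i\partial_iv\bigr),\qquad c^i,c\in C^{0,\alpha}(\Dbar).
\end{equation}
This differs from the isomorphism of Theorem \ref{thm:schauder} by an operator which is bounded on $C^{1,\alpha}(\Dbar)$, hence compact on $X$. So $D_uF(u,g)$ is Fredholm of index zero.

To describe its range, consider the smooth functional
$$
J(u,g):=\int_{D_0}\Big(e^{nu}W-\frac{n}{n+1}e^{(n+1)u}\Big)\,d\mu_g\qquad\text{on }C^1(\Dbar)\times\M .
$$
Denoting by primes the derivatives in $u$, we have
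\begin{equation}\label{eq:ell}
J'(u,g)[v]=\int_{D_0}\ell_g(u,v)\,d\mu_g,\qquad
\ell_g(u,v):=\frac{e^{nu}}{W}\Big(\langle\nabla u,\nabla v\rangle+nW(W-e^u)v\Big).
\end{equation}
For $z=(z_1,z_2)\in Z$ set
$$
P_{u,g}(z,v):=\int_{D_0}e^{nu}z_1v\,d\mu_g+\int_{\partial D_0}\frac{e^{nu}}{W}z_2v\,d\sigma_g .
$$
An integration by parts, together with $W^2-|\nabla u|^2=1$, gives
\begin{equation}\label{eq:var}
J'(u,g)[v]=P_{u,g}\bigl(F(u,g),v\bigr)\qquad\text{for } u\in X,\ v\in C^1(\Dbar).
\end{equation}

In the rest of this section we fix $h\in\DiffQ$ and a zero $u$ of $F(\cdot,g_h)$, and we abbreviate $g:=g_h$, $P:=P_{u,g}$ and $T_u:=D_uF(u,g)$. Since $F(u,g)=0$, the weights in $P$ contribute nothing when \eqref{eq:var} is differentiated at $(u,g)$. In particular
$$
J''(u,g)[w,v]=P(T_uw,v)\qquad\text{for } w\in X,\ v\in C^1(\Dbar).
$$
By \eqref{eq:var} and the symmetry of $J''$, it follows that
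\begin{equation}\label{eq:vanish}
J'(u,g)[w]=0,\qquad J''(u,g)[w,v]=0\qquad\text{for all } w\in C^1(\Dbar),\ v\in\ker T_u .
\end{equation}

\begin{lemma}\label{lem:range}
The map $z\mapsto P(z,\cdot)$ induces an isomorphism of $Z/\Range T_u$ onto $(\ker T_u)^*$.
\end{lemma}

\begin{proof}
It vanishes on $\Range T_u$, because $P(T_uw,v)=J''(u,g)[w,v]=0$ for $v\in\ker T_u$. It is onto, because $P((v,0),v)>0$ for $v\ne0$. The two spaces have the same finite dimension, because $T_u$ has index zero.
\end{proof}

We now move the domain. Let $\Y$ be the space of smooth vector fields on $\SN$ with compact support in $Q$. For $Y\in\Y$ put
$$
\Phi_Y(p):=\frac{p+Y(p)}{|p+Y(p)|},\qquad h_Y:=\Phi_Y\circ h .
$$
On any finite-dimensional subspace $V\subset\Y$, the map $Y\mapsto h_Y$ is $C^1$ with values in $C^{3,\alpha}(\SN,\R^N)$. For small $Y\in V$, the map $\Phi_Y$ is $C^1$-close to the identity and equal to it outside $Q$, so $h_Y\in\DiffQ$. Hence $Y\mapsto g_{h_Y}\in\M$ is $C^1$ near $0\in V$, and
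$$
S_uY:=\frac{d}{dt}\Big|_{t=0}F(u,g_{h_{tY}})
$$
defines a linear map $S_u:\Y\to Z$. We shall only need its pairing with $\ker T_u$.

\begin{lemma}\label{lem:hadamard}
For all $v\in\ker T_u$ and $Y\in\Y$,
$$
P(S_uY,v)=\int_{\partial D_h}\bigl(\ell_g(u,v)\circ h^{-1}\bigr)\,\langle Y,\nu\rangle\,d\sigma_{g_0}.
$$
\end{lemma}

\begin{proof}
Extend $u\circ h^{-1}$ and $v\circ h^{-1}$ to functions $\bar u,\bar v\in C^2(\SN)$, and set
$$
g_t:=g_{h_{tY}},\qquad u_t:=\bar u\circ h_{tY},\qquad v_t:=\bar v\circ h_{tY}.
$$
The functions $u_t(x)$, $v_t(x)$ are $C^2$ in $(t,x)$. Hence $t\mapsto u_t$ and $t\mapsto v_t$ are differentiable curves in $C^1(\Dbar)$, passing through $u$ and $v$ at $t=0$. Since $h_{tY}$ is an isometry from $(D_0,g_t)$ onto $(\Phi_{tY}(D_h),g_0)$,
\begin{equation}\label{eq:move}
J'(u_t,g_t)[v_t]=\int_{\Phi_{tY}(D_h)}\ell_{g_0}(\bar u,\bar v)\,d\mu_{g_0}.
\end{equation}
We differentiate at $t=0$, denoting derivatives at $t=0$ by dots. The left-hand side gives
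$$
J''(u,g)[\dot u,v]+J'(u,g)[\dot v]+\frac{d}{dt}\Big|_{t=0}J'(u,g_t)[v].
$$
The first two terms vanish by \eqref{eq:vanish}, and the third equals $P(S_uY,v)$ by \eqref{eq:var}.

On the right of \eqref{eq:move}, the integrand $f:=\ell_{g_0}(\bar u,\bar v)$ is a $C^1$ function independent of $t$, and the domain moves with initial velocity $Y$. The derivative is therefore $\int_{D_h}\divg(fY)\,d\mu=\int_{\partial D_h}f\langle Y,\nu\rangle\,d\sigma$. Finally, $f=\ell_g(u,v)\circ h^{-1}$ on $\overline{D_h}$.
\end{proof}

\section{The transversality condition}

We keep the notation of Section 3, and call a zero $u$ of $F(\cdot,g_h)$ \emph{transversal} if
$$
\Range T_u+S_u(\Y)=Z .
$$

\begin{lemma}\label{lem:identity}
If $u$ is not transversal, there is a nonzero $v\in\ker T_u$ such that $\ell_g(u,v)=0$ on $\partial D_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:range}, the functionals $P(S_uY,\cdot)$, $Y\in\Y$, form a proper subspace of $(\ker T_u)^*$. Hence they all vanish at some nonzero $v\in\ker T_u$. Since $\partial D_h\subset Q$, the continuous field $(\ell_g(u,v)\circ h^{-1})\,\nu$ is a uniform limit on $\partial D_h$ of elements of $\Y$. Lemma \ref{lem:hadamard} then gives $\int_{\partial D_h}(\ell_g(u,v)\circ h^{-1})^2\,d\sigma=0$.
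\end{proof}

Written in terms of $w=e^{nu}v$, this boundary identity is the one in \cite[Proposition 7.7]{IP}.

\begin{proposition}\label{prop:transv}
If $h\in\mathscr A$, then every zero $u$ of $F(\cdot,g_h)$ is transversal.
\end{proposition}

\begin{proof}
Put $r:=e^u$. By Lemma \ref{lem:identity} and \eqref{eq:ell}, it suffices to show that $v\equiv0$ whenever $v\in\ker T_u$ and
\begin{equation}\label{eq:bdry}
\langle\nabla u,\nabla v\rangle=-nW(W-r)v\qquad\text{on }\partial D_0 .
\end{equation}

\smallskip\noindent
\textbf{Step 1}: $uv=0$ on $\partial D_0$.

Let $\zeta:=(r-1)^nv$. From \eqref{eq:bdry} and $|\nabla u|^2=W^2-1$ we get, on $\partial D_0$,
\begin{align*}
(r-1)\langle\nabla u,\nabla\zeta\rangle
&=n\zeta\,\bigl[r(W^2-1)-(r-1)W(W-r)\bigr]\\
&=n\zeta\,\bigl[(r-1)^2+(W-1)(W+r^2-r+1)\bigr].
\end{align*}
Suppose that $\zeta\not\equiv0$ on $\partial D_0$, and evaluate at a maximum point of $|\zeta|$ on $\partial D_0$. The left-hand side is zero there, because $\nabla u$ is tangent to $\partial D_0$ by the Neumann condition. The right-hand side is not zero, because $\zeta\ne0$, $r\ne1$, $W\ge1$ and $r^2-r+1>0$. This contradiction shows that $\zeta=0$, that is, $uv=0$, on $\partial D_0$.

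\smallskip\noindent
\textbf{Step 2}: $v\equiv0$.

If $u\not\equiv0$ on $\partial D_0$, then $v$ vanishes on a nonempty open subset of $\partial D_0$. Since $T_uv=0$, we have $\partial_\nu v=0$, and $v$ satisfies \eqref{eq:ineq} by \eqref{eq:lin}. Lemma \ref{lem:cauchy} gives $v\equiv0$.

If $u\equiv0$ on $\partial D_0$, we apply Lemma \ref{lem:cauchy} to $u$ instead. It satisfies \eqref{eq:ineq} by \eqref{eq:coord}, since the smooth function $b$ vanishes when $(u,\partial u)=(0,0)$. Thus $u\equiv0$ in $D_0$, and then $v\equiv0$ by \eqref{eq:atzero}, because $h\in\mathscr A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first show that transversal zeros become nondegenerate after a small perturbation.

\begin{proposition}\label{prop:sard}
Let $B\subset X$ be closed and bounded, and let $h\in\DiffQ$ be such that all zeros of $F(\cdot,g_h)$ in $B$ are transversal. Then there are $h'\in\DiffQ$, arbitrarily close to $h$, such that all zeros of $F(\cdot,g_{h'})$ in $B$ are nondegenerate.
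\end{proposition}

\begin{proof}
The set $K$ of zeros of $F(\cdot,g_h)$ in $B$ is compact by Lemma \ref{lem:compact}. For $u\in K$ the range of $T_u$ has finite codimension, so there is a finite-dimensional subspace $V_u\subset\Y$ such that $(w,Y)\mapsto T_uw+S_uY$ maps $X\times V_u$ onto $Z$. Surjectivity is an open condition on bounded operators, so $V_u$ also works for the points of $K$ near $u$. Hence the sum $V$ of finitely many $V_u$ works for all of $K$.

Let $m:=\dim V$, and consider the $C^1$ map
$$
G(u,Y):=F(u,g_{h_Y}),\qquad u\in X,\quad Y\in V\text{ small}.
$$
Its differential is Fredholm of index $m$, and it is onto at each point of $K\times\{0\}$. By the implicit function theorem, each such point has an open neighborhood in $G^{-1}(0)$ which is a $C^1$ manifold, diffeomorphic to a ball of $\R^m$, with tangent spaces $\ker DG$. Finitely many of these neighborhoods, say $M_1,\dots,M_k$, cover $K\times\{0\}$. By Lemma \ref{lem:compact}, their union contains every zero $(u,Y)$ of $G$ with $u\in B$ and $Y$ sufficiently small.

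Sard's theorem \cite{Sard} says that the critical values of a $C^1$ map from an open subset of $\R^m$ to $\R^m$ form a null set. So there are arbitrarily small $Y\in V$ which are regular values of all the projections $M_i\to V$. Fix such a $Y$, and let $u\in B$ satisfy $G(u,Y)=0$. The projection $\ker DG(u,Y)\to V$ is onto, and hence injective, since both spaces have dimension $m$. Its kernel is $\ker D_uF(u,g_{h_Y})\times\{0\}$, so $u$ is nondegenerate. We may therefore take $h':=h_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $l=0,1,2,\dots$ let $\mathscr G_l$ be the set of $h\in\DiffQ$ for which all zeros $u$ of $F(\cdot,g_h)$ with $\|u\|_X\le l$ are nondegenerate. Then $\mathscr G_l\subset\mathscr G_0=\mathscr A$ and $\mathscr G=\bigcap_l\mathscr G_l$.

Each $\mathscr G_l$ is open in $\DiffQ$. Indeed, let $h_k\to h$, and let $u_k$ be a degenerate zero of $F(\cdot,g_{h_k})$ with $\|u_k\|_X\le l$. By Lemma \ref{lem:compact}, a subsequence converges to a zero $u$ of $F(\cdot,g_h)$ with $\|u\|_X\le l$. The operator $D_uF(u,g_h)$ is a norm limit of noninvertible operators, so it is not invertible. Having index zero, it is not injective, and thus $h\notin\mathscr G_l$.

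Each $\mathscr G_l$ is dense in $\mathscr A$, by Propositions \ref{prop:transv} and \ref{prop:sard} with $B=\{\|u\|_X\le l\}$. Hence $\mathscr G$ is residual in $\mathscr A$.

Finally, let $h\in\mathscr G$. The zeros of $F(\cdot,g_h)$ in a closed ball of $X$ form a compact set by Lemma \ref{lem:compact}, and they are isolated by the inverse function theorem. So they are finite in number. Since \eqref{eq:subst} maps bounded subsets of $C^{2,\alpha}(\overline{D_h})$ injectively to bounded subsets of $X$, the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}

We have just seen that $\mathscr A=\mathscr G_0$ is open. To prove that it is dense, we run the same argument for the linear problem
$$
\widehat F(u,g):=(-\Delta_gu-nu,\ \partial_{\nu_g}u).
$$
This map has the form \eqref{eq:coord}, with $a^{ij}=g^{ij}$ and $b=g^{ij}\Gamma_{ij}^k\partial_ku-nu$. It satisfies \eqref{eq:var} with
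$$
\widehat J(u,g):=\frac12\int_{D_0}\bigl(|\nabla u|^2-nu^2\bigr)\,d\mu_g,\qquad
\widehat\ell_g(u,v):=\langle\nabla u,\nabla v\rangle-nuv,
$$
and with both weights in $P$ equal to $1$. The proofs of Lemmas \ref{lem:compact}, \ref{lem:range}, \ref{lem:hadamard}, \ref{lem:identity} and of Proposition \ref{prop:sard} use only these two properties and the invariance of the integrand under isometries. They therefore apply to $\widehat F$ without change.

Let $h\in\DiffQ$. We claim that every zero $u\ne0$ of $\widehat F(\cdot,g_h)$ is transversal. Otherwise, by Lemma \ref{lem:identity}, there is $v\neq0$ with $\widehat F(v,g_h)=0$ and
$$
\langle\nabla u,\nabla v\rangle=nuv\qquad\text{on }\partial D_0,
$$
a relation familiar from the perturbation theory of Neumann eigenvalues \cite{Henry}. At a maximum point of $|uv|$ on $\partial D_0$ we have
$$
0=\langle\nabla u,\nabla(uv)\rangle=v\,\bigl(|\nabla u|^2+nu^2\bigr),
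$$
so $uv=0$ at that point, and hence on all of $\partial D_0$. Then $u$ or $v$ vanishes on a nonempty open subset of $\partial D_0$. By Lemma \ref{lem:cauchy} one of them vanishes identically, which is a contradiction.

Now apply Proposition \ref{prop:sard} to $\widehat F$, with $B$ the unit sphere of $X$. We obtain $h'$, arbitrarily close to $h$, such that all zeros of $\widehat F(\cdot,g_{h'})$ in $B$ are nondegenerate. By linearity, however, such a zero would lie in the kernel of its own linearization. So there are none, which means that $h'\in\mathscr A$.

Thus $\mathscr A$ is dense in $\DiffQ$. The open sets $\mathscr G_l$ are dense in $\mathscr A$, hence in $\DiffQ$, and their intersection $\mathscr G$ is residual in $\DiffQ$. \qed

\end{document}
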